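\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\ensuremath{\langle\R,+,<,1\rangle}}
\newcommand{\Ls}{\ensuremath{\langle\R,+,<,\Z\rangle}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\KZ}{\widetilde{K}}
\DeclareMathOperator{\move}{move}
\DeclareMathOperator{\test}{test}
\DeclareMathOperator{\Val}{Val}

\title{Undecidability of Definability and of Nonempty Interior\\
for Self-Similar Subsets of the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

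\begin{document}
\maketitle

\begin{abstract}
Finitely many maps $x\mapsto r_ix+t_i$ with rational coefficients and $0<r_i<1$ determine a compact set $K\subseteq\R$, their attractor. We prove that it is undecidable whether $K$ has nonempty interior, even under the promise that $K$ either contains $[0,1]$ or is a Cantor set. Jolivet and Kari had proved undecidability for graph-directed self-affine sets in the plane. We remove the graph, the affine distortion and the second dimension.

B\`es and Choffrut showed that one can decide whether a relation recognized by an automaton in an integer base is definable in \Ss. We determine how far their theorem extends for subsets of the line. Given a real $\beta>1$, it is decidable whether the set of values $\sum d_i\beta^{-i}$ of the integer sequences accepted by a B\"uchi automaton is \Ss-definable if and only if $\beta$ is a Pisot number.
\end{abstract}

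\section{Introduction}

Muchnik \cite{Muc03} proved that one can decide whether a relation on the integers, given by a finite automaton in base $k$, is definable in Presburger arithmetic. B\`es and Choffrut \cite{BC22} obtained the counterpart for the reals: one can decide whether a $k$-recognizable relation $X\subseteq\R^n$ is definable in \Ss, and whether it is definable in \Ls. Their criterion is topological. It yields an algorithm because it can be written as a sentence of a decidable theory in which $X$ is definable.

The compact $k$-recognizable sets are the simplest graph-directed self-similar sets \cite{CLR15}: their pieces have ratio $1/k$ and lie on a grid. The present paper asks whether definability remains decidable when there is no such grid. We consider subsets of the line, for which \Ss-definability means being a finite union of intervals with rational endpoints. A more basic question then comes first: \emph{can one decide whether a self-similar set contains an interval?}

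There are algorithms for nonempty interior when the maps are given by one expanding integer matrix and integer digits \cite{GY06,BK11}. Jolivet and Kari \cite{JK14} asked how far decidability extends, and proved that the problem is undecidable for graph-directed affine systems in the plane. Their proof uses the two coordinates as two tapes, read at different speeds by an automaton with three states. It leaves open the case of ordinary iterated function systems, the case of similarities, and the case of the line. We settle the three cases together.

\begin{quote}
\emph{From a two-counter machine one can compute finitely many contractions $x\mapsto r_ix+t_i$ of $\R$, with rational coefficients, whose attractor is a Cantor set if the machine halts, and contains $[0,1]$ if it does not} (Theorem~\ref{th:main}).
\end{quote}

Hence nonempty interior is undecidable for rational self-similar sets in every dimension, and so is the \Ss-definability of the trace on $[0,1]$ of a rational self-similar set.

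The same simulation answers the question of the base. For a real $\beta>1$ and a B\"uchi automaton $\Aut$ whose letters are integers, let $\Val_\beta(\Aut)$ be the set of sums $\sum_{i\ge0}d_i\beta^{-i}$ over the accepted sequences.

\begin{quote}
\emph{It is decidable whether $\Val_\beta(\Aut)$ is \Ss-definable if and only if $\beta$ is a Pisot number} (Theorem~\ref{th:pisot}).
\end{quote}

Thus among rational bases, the theorem of B\`es and Choffrut holds for the integers only. The decidable direction follows from standard facts on Pisot numbers; our contribution is the converse.

Let us explain the proofs. To test whether a real $x$ belongs to an attractor, one applies the inverse maps to $x$ in all possible ways. This produces a population of numbers, which we call tokens, and $x$ lies outside the attractor when the population dies out. The tokens do not communicate, and on the line there is no second coordinate which could give them common instructions.

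We arrange that the tokens are indexed by the points $\ell$ of a fixed box in $\Z^6$, and that they can all die only if their values remain of the form $x+\ell\cdot u$. The vector $u$ holds the registers of a program. The affine form is preserved thanks to digit sets in which every approximate arithmetic progression is exact, although every common difference is available. We obtain these sets by adapting a construction of Haight \cite{Hai73} and Ruzsa \cite{Ruz16}. Since the dynamics is expanding, the registers must be very small, and they must be modified by very small amounts using integer digits. The required cancellations exist when the base is not a Pisot number \cite{Fen16}.

This gives a gap in the attractor if and only if the machine halts, which suffices for Theorem~\ref{th:pisot}. For Theorem~\ref{th:main} one gap is not enough: the pieces overlap, so the small copies of the gap could be covered by other pieces. We use three ratios $1/M$, $1/(2M^2)$ and $2/M$, with $M$ a power of $3$, and follow the exponent of $2$ along the orbits. With respect to a suitable singular measure it behaves like a branching walk with a strong drift towards an absorbing barrier. All orbits of a typical point therefore merge modulo $1$, and after that a single gap stops all of them.

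Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} introduces the programs and the digit sets. Section~\ref{sec:sim} contains the simulation. In Section~\ref{sec:ss} we construct the self-similar sets. Section~\ref{sec:appl} gives the applications to decidability and treats automata in a real base.

\subsubsection*{Other related work.}
The study of undecidable properties of attractors was initiated by Dube \cite{Dub93}, also in the plane. In integer bases, \Ss-definability of subsets of $\R$ given by weak automata was decided by Milchior \cite{Mil17}. It is known that the representations of zero in base $\beta$ form a regular language for every digit set only when $\beta$ is a Pisot number \cite{FP18}. This shows that the usual decision method fails in the other bases, but does not by itself give undecidability. That strict inequalities suffice to simulate machines with real variables is familiar from hybrid systems \cite{HR00}; Lemma~\ref{le:program} is a simple result of this kind.

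Recently Jiang and Xi \cite{JX26} found a self-similar subset of $\R$ with positive measure and empty interior, answering on the line a question of Peres and Solomyak \cite{PS00}. They mix two coprime integer bases, view a coding as a lattice path, and obtain empty interior from a column which no path can cross. The barrier in Section~\ref{sec:spread} is of the same nature. Here the paths also branch and move away from the barrier, one base is not an integer, and the barrier must merge the paths without killing them.

\section{Preliminaries}\label{sec:prelim}

For $u\in\R^k$ we put $|u|=\max_i|u_i|$, and $\ell\cdot u$ is the scalar product. The interior of an interval $P$ is written $P^\circ$.

Definability is without parameters. By quantifier elimination \cite{FR75}, a subset of $\R$ is \Ss-definable if and only if its boundary is a finite subset of $\Q$. For bounded sets, \Ls-definability is the same property \cite{BFL08}, so all our statements apply to both structures.

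A \emph{graph-directed system} is a finite directed graph in which every vertex has an outgoing edge, and every edge is labelled by a map $y\mapsto ry+t$ with $0<r<1$. There is a unique family of nonempty compact sets $X_v$, the \emph{attractors}, such that $X_v$ is the union of the sets $f(X_{v'})$ over the edges $v\xrightarrow{f}v'$. The set $X_v$ consists of the limits of $f_1\circ\dots\circ f_k(0)$ along the infinite paths from $v$ \cite{Hut81,MW88}. With one vertex we get a finite set $\Phi$ of maps, whose attractor $K$ is called \emph{self-similar}. Write $\Phi(Y)=\bigcup_{f\in\Phi}f(Y)$. If $Y$ is bounded and $Y\subseteq\Phi(Y)$ then $Y\subseteq K$. If $Y$ is compact, nonempty and $\Phi(Y)\subseteq Y$ then $K\subseteq Y$. A self-similar set with more than one point has no isolated point, so it is a Cantor set as soon as its interior is empty.

A \emph{two-counter machine} starts with both counters at zero. An instruction either increments a counter, or tests it for zero and decrements it if it is not zero. Halting is undecidable \cite{Min67}.

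A \emph{Pisot number} is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$. The rational Pisot numbers are the integers $k\ge2$. We use the following case of a theorem of Feng, which builds on work of Akiyama and Komornik \cite{AK13}.

\begin{theorem}[{\cite[Theorem 1.2]{Fen16}}]\label{th:feng}
If $\gamma>1$ is not a Pisot number, then the sums $\sum_{i=0}^{k-1}e_i\gamma^i$ with $k\ge1$, $e_i\in\Z$ and $|e_i|\le\lceil\gamma\rceil$ are dense in $\R$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} needs only density in $[-2,2]$ for $\gamma=M/2$ with $M\ge5$ odd, which is elementary. If $t=a/2^k\in[-2,2]$ with $k\ge1$, choose $|e|\le M/2$ with $2^ke\equiv a\pmod M$. Then $(t-e)/\gamma$ lies in $[-2,2]\cap2^{-(k-1)}\Z$. By induction every dyadic rational of $[-2,2]$ is one of the sums.
\end{remark}

\section{Programs and digit sets}\label{sec:tools}

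\subsection{Programs with strict tests}

\begin{definition}
A \emph{program} is a finite directed graph with an initial vertex and a final vertex. The final vertex has no outgoing edge. Every other vertex carries an instruction, either $\move(w)$ with $w\in\{-1,0,1\}^5\setminus\{0\}$, or $\test(\ell)$ with $\ell\in\{-2,\dots,2\}^5\setminus\{0\}$.

A \emph{successful run} is a path $q_0,\dots,q_r$ from the initial to the final vertex, together with vectors $u_0=0,u_1,\dots,u_r\in\R^5$, such that for $i<r$:
\begin{itemize}
\item if $q_i$ carries $\move(w)$, then $u_{i+1}\in u_i+\R w$;
\item if $q_i$ carries $\test(\ell)$, then $\ell\cdot u_i>0$ and $u_{i+1}=u_i$.
\end{itemize}
\end{definition}

Multiplying all the $u_i$ by a positive real gives another successful run.

\begin{lemma}\label{le:program}
From a two-counter machine $\CM$ one can compute a program which has a successful run if and only if $\CM$ halts.
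\end{lemma}

\begin{proof}
Call the coordinates $\mathsf a,\mathsf c_1,\mathsf c_2,\mathsf s,\mathsf t$, and use the same names for the unit vectors. The register $\mathsf a$ is a unit of length and $\mathsf t$ is a tolerance. The block
\[
\textsc{Halve}:\quad \move(\mathsf s);\ \test(\mathsf t-2\mathsf s);\ \move(\mathsf t);\ \test(\mathsf t);\ \test(\mathsf s-\mathsf t)
\]
replaces a positive $\mathsf t$ by an arbitrary element of $(0,\mathsf t/2)$. The program begins with
\[
\move(\mathsf a);\ \move(\mathsf t);\ \test(\mathsf t);\ \test(\mathsf a-\mathsf t);\ \textsc{Halve},
\]
after which $0<\mathsf t<\mathsf a/2$, and $\mathsf a$ never changes again. It then follows the control graph of $\CM$. Adding $\pm1$ to counter $i$ is translated by
\[
\textsc{Halve};\ \move(\mathsf s);\ \test(\mathsf s);\ \test(\mathsf t-\mathsf s);\ \move(\mathsf s\pm\mathsf c_i);\ \test(\mathsf s-\mathsf a);\ \test(\mathsf a+\mathsf t-\mathsf s).
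\]
This block can always be executed. Its last move takes $\mathsf s$ from $(0,\mathsf t)$ to $(\mathsf a,\mathsf a+\mathsf t)$, so it adds $\pm\mathsf a$ to $\mathsf c_i$ with an error less than $\mathsf t$. At the $j$th update $\mathsf t<2^{-j-1}\mathsf a$. Therefore $|\mathsf c_i-n_i\mathsf a|<\mathsf a/2$ after every update, where $n_i$ is the true value of the counter. A zero test is translated by a choice between $\test(\mathsf a-2\mathsf c_i)$ and $\test(2\mathsf c_i-\mathsf a)$. The first succeeds exactly when $n_i=0$, and the second exactly when $n_i\ge1$.
\end{proof}

\subsection{Digit sets which preserve arithmetic progressions}

The induction in the next proof, on the number of distinct residues and with a new prime for each pattern, is taken from Ruzsa's version \cite{Ruz16} of Haight's construction \cite{Hai73}.

\begin{lemma}\label{le:digits}
Given an integer $H\ge1$, one can compute a periodic function $g:\Z\to\Z_{>0}$ such that the sets
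\[
D_\lambda=\{g(e)+\lambda e\mid e\in\Z\}\qquad(\lambda\in\Z,\ |\lambda|\le12)
\]
have the following properties.
\begin{description}
\item[\rm(D1)] If $\lambda_1+\lambda_3=2\lambda_2$, $d_i\in D_{\lambda_i}$ and $|d_1-2d_2+d_3|\le2H$, then $d_1+d_3=2d_2$.
\item[\rm(D2)] Distinct elements of the same $D_\lambda$ differ by more than $2H$.
\item[\rm(D3)] If $d_1,d_2,d_3\in D_0$ and $d_1+d_3=2d_2$, then $d_1=d_2=d_3$.
\end{description}
\end{lemma}

\begin{proof}
Put $(a_1,a_2,a_3)=(1,-2,1)$, and let $\Lambda$ be the finite set of triples $(\lambda_i)$ as in (D1). For (D1) it suffices that every number
\[
\Delta=\sum_{i=1}^3a_i\bigl(g(e_i)+\lambda_ie_i\bigr)\qquad\bigl((\lambda_i)\in\Lambda,\ e_i\in\Z\bigr)
\]
be divisible by a prime greater than $2H$. We construct squarefree products $N_1\mid N_2\mid N_3$ of such primes, and prescribe $g(e)\bmod N_j$ as a function of $e\bmod N_j$, so that:
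\begin{quote}
if $e_1,e_2,e_3$ occupy at most $j$ classes modulo $N_j$, then $\Delta$ is divisible by a prime factor of $N_j$.
\end{quote}

Let $N_1>2H$ be a prime and put $g\equiv0\pmod{N_1}$. If the $e_i$ are congruent modulo $N_1$, then $\Delta\equiv(\lambda_1-2\lambda_2+\lambda_3)e_1=0$.

Suppose $N_j$ has been constructed, $j\in\{1,2\}$. For each $(\lambda_i)\in\Lambda$ and each triple $(r_1,r_2,r_3)$ of residues modulo $N_j$ which takes exactly $j+1$ values, choose a new prime $p>2H$. For each of these values $r$ put
\[
A_r=\sum_{i:\,r_i=r}a_i,\qquad B_r=\sum_{i:\,r_i=r}a_i\lambda_i .
\]
The sums have one or two terms, so $A_r\in\{\pm1,\pm2\}$ is invertible modulo $p$. Prescribe $g(e)\equiv-A_r^{-1}B_re\pmod p$ when $e\equiv r\pmod{N_j}$, and $g(e)\equiv0\pmod p$ on the remaining classes. Let $N_{j+1}$ be the product of $N_j$ and all the new primes.

Assume that the $e_i$ occupy at most $j+1$ classes modulo $N_{j+1}$. If they occupy at most $j$ classes modulo $N_j$, we are done. Otherwise they occupy exactly $j+1$ classes for both moduli, so those which are congruent modulo $N_j$ are congruent modulo $N_{j+1}$. Let $p$ be the prime attached to $(\lambda_i)$ and to their residues modulo $N_j$. Modulo $p$, the terms of $\Delta$ with residue $r$ add up to $A_rg(e)+B_re\equiv0$, where $e$ is any of the corresponding $e_i$. Hence $p$ divides $\Delta$.

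For $j=3$ the hypothesis always holds, which proves (D1). Property (D2) is the case $\lambda_1=\lambda_2=\lambda_3$, $d_2=d_3$. Finally choose positive representatives $g(0),\dots,g(N_3-1)$ of the prescribed classes, each more than twice the preceding one, and extend $g$ periodically. This gives (D3).
\end{proof}

\section{Simulation of programs on the line}\label{sec:sim}

\subsection{Branching systems}

\begin{definition}
Let $\gamma>1$ be real and let $1\le L\le H$ be integers. A \emph{branching system} with parameters $(\gamma,L,H)$ consists of
\begin{itemize}
\item a finite set $I$ of \emph{types}, containing a \emph{root type} $*$;
\item a finite set of \emph{rules} $(i,d,j)$, with $i,j\in I$, $j\neq*$ and $d\in\Z$;
\item for each type $i$ a set $G_i\subseteq(0,L)$, which is a finite union of open intervals with endpoints in $\Z\cup\gamma^{-1}\Z$.
\end{itemize}
A \emph{token} is a pair $(i,y)\in I\times\R$, and $y$ is its \emph{value}. It is \emph{legal} if $y\in G_i$. Its \emph{children} are the tokens $(j,\gamma y-d)$ such that $(i,d,j)$ is a rule and $|\gamma y-d|\le H$. We require that:
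\begin{description}
\item[\rm(B1)] a token which has a child has its value in $(0,L)$;
\item[\rm(B2)] a token has at most one child of each type;
\item[\rm(B3)] the children of a legal token have their values in $(0,L)$.
\end{description}
The set of \emph{mortal} tokens is the least set which contains every legal token all of whose children it contains. We put $W_i=\{y\mid(i,y)\text{ is mortal}\}$.
\end{definition}

Every mortal token has a finite \emph{rank}, the height of its tree of descendants. A legal token which is not mortal has a child which is not mortal.

\begin{lemma}\label{le:open}
The sets $W_i$ are open.
\end{lemma}

\begin{proof}
We use induction on the rank of $(i,y)$. If $y'$ is close to $y$, then $(i,y')$ is legal. Since the condition $|\gamma y-d|\le H$ is closed, every rule which gives a child of $(i,y')$ gives a child of $(i,y)$. These two children are close to each other, so the former is mortal.
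\end{proof}

\subsection{The simulation theorem}

From now on $n=5^6+1$.

\begin{theorem}\label{th:sim}
From a two-counter machine $\CM$ one can compute an integer $L$, and from $\CM$ and an integer $H\ge L$ one can compute an integer $\gamma_0>L+3$, with the following property. For every real $\gamma\ge\gamma_0$ which is not a Pisot number, there is a branching system with parameters $(\gamma,L,H)$ and $n$ types such that
\[
W_*\ne\emptyset\quad\Longleftrightarrow\quad\CM\text{ halts}.
\]
The system is computed from $\CM$ and $H$ by arithmetic operations and comparisons in $\Q(\gamma)$.
\end{theorem}

\begin{proof}
We describe the system, show that a mortal root token yields a successful run, and then prove the converse.

\medskip\noindent\emph{The control graph.}
Take the program of Lemma~\ref{le:program}. Identify $\R^5$ with $\R^5\times\{0\}\subseteq\R^6$, and let $\tau$ be the sixth unit vector. We modify the graph in three ways. Before each test vertex $q$ we insert a vertex $q^-$ carrying $\move(\tau)$, with an edge $q^-\to q$, and the edges which entered $q$ now enter $q^-$. We add a loop at every move vertex, including the new ones. We add a \emph{start vertex} $q_*$ with one edge, to the initial vertex.

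To each nonfinal vertex $q$ we attach a vector $w_q\in\Z^6$ and a coordinate projection $\pi_q$ of $\R^6$:
\begin{itemize}
\item if $q$ carries $\move(w)$, then $w_q=w$ and $\pi_q$ is the identity;
\item if $q$ carries $\test(\ell_q)$, then $w_q=0$ and $\pi_q$ sets the sixth coordinate to zero;
\item if $q=q_*$, then $w_q=0$ and $\pi_q=0$.
\end{itemize}
Give the vertices distinct \emph{centres} $c_q$ of the form $160\cdot3^k$ with $k\ge0$, and put
\[
J_q=(c_q-40,c_q+40),\qquad L=40+\max_qc_q .
\]
These intervals are disjoint and contained in $(0,L)$. Moreover
\begin{equation}\label{eq:centres}
y_i\in J_{q_i}\ (i=1,2,3)\ \text{ and }\ y_1+y_3=2y_2\quad\Longrightarrow\quad q_1=q_2=q_3 .
\end{equation}
Indeed $c_{q_1}-2c_{q_2}+c_{q_3}$ is a multiple of $160$ of absolute value less than $160$, and the powers of $3$ contain no nonconstant three-term progression.

\medskip\noindent\emph{The system.}
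Let $g$ be given by Lemma~\ref{le:digits}. Put $\gamma_0=H+2L+\max g+12$, let $\gamma\ge\gamma_0$, and put $m=\lceil\gamma\rceil$. The set of types is $I=F\cup\{*\}$, where $F=\{-2,\dots,2\}^6$. Let $I_q=F$ for $q\ne q_*$, and $I_{q_*}=\{*\}$. For $q$ nonfinal and $\ell\in F$, the \emph{parent} $p_q(\ell)\in I_q$ is $\pi_q\ell$ if $q\ne q_*$, and is $*$ if $q=q_*$. The rules are the triples $(p_q(\ell),d,\ell)$ with
\begin{equation}\label{eq:digit}
d=mc_q+g(e)+(\ell\cdot w_q)e,\qquad e\in\Z,\ |e|\le m .
\end{equation}
We say that these rules \emph{belong to} $q$. Note that $|\ell\cdot w_q|\le12$ and $d\in mc_q+D_{\ell\cdot w_q}$.

A token $(i,y)$ is declared legal if there is a vertex $q$ with $i\in I_q$ and $y\in J_q$ such that:
\begin{description}
\item[\rm(L1)] if $q$ is a test vertex, then $y<c_q$ when $i=\tau$, and $y>c_q$ when $i=\tau+\ell_q$;
\item[\rm(L2)] if $q$ is not final, then for every $\ell\in F$ with $p_q(\ell)=i$, the token has a child of type $\ell$ with value in $J_{q'}$ for some edge $q\to q'$.
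\end{description}
The resulting sets $G_i$ have the required form.

If $d$ is as in \eqref{eq:digit} and $|\gamma y-d|\le H$, then
\[
|y-c_q|\le\frac{H+L+\max g+12(\gamma+1)}{\gamma}\le13 .
\]
So a rule which belongs to $q$ gives children only to tokens with value in $J_q$. This proves (B1), and shows that all children of a token come from the same vertex. Then (B2) follows from (D2), and (B3) follows from (B2) and (L2).

A \emph{configuration} is a triple $(q,x,u)$ with $x\in\R$ and $u\in\R^6$. Its tokens are the pairs $(\ell,x+\ell\cdot u)$ for $\ell\in F$, except that for $q=q_*$ its only token is $(*,x)$. The configuration is \emph{mortal} if all its tokens are mortal and have their values in $J_q$. In every case the token of type $p_q(\ell)$ has value $x+\ell\cdot\pi_qu$.

\begin{claim}\label{cl:forward}
Let $(q,x,u)$ be mortal, with $q$ not final. There is a mortal configuration $(q',x',u')$, whose tokens are children of those of $(q,x,u)$, such that $q\to q'$ and $u'\in\gamma\pi_qu+\R w_q$. If $q$ is a test vertex, then $\ell_q\cdot u>0$.
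\end{claim}

\begin{proof}
The last assertion follows from (L1), which gives $x+\tau\cdot u<c_q<x+(\tau+\ell_q)\cdot u$.

By (L2), for each $\ell\in F$ there is a mortal child of type $\ell$ with value
\[
y_\ell=\gamma(x+\ell\cdot\pi_qu)-d_\ell\in J_{q_\ell},\qquad\text{where } q\to q_\ell \text{ and } d_\ell\in mc_q+D_{\ell\cdot w_q}.
\]
If $\ell_1+\ell_3=2\ell_2$ in $F$, then
\[
|d_{\ell_1}-2d_{\ell_2}+d_{\ell_3}|=|y_{\ell_1}-2y_{\ell_2}+y_{\ell_3}|<2L\le2H,
\]
so this quantity is zero by (D1). A function on $F$ whose second differences all vanish is affine. Indeed, the progressions parallel to the axes show that it is given by a polynomial of degree at most one in each variable, and those parallel to a sum of two unit vectors show that the mixed second derivatives of this polynomial vanish. Thus $d_\ell=d_0+\ell\cdot\kappa$ for some $\kappa\in\R^6$, and
\[
y_\ell=x'+\ell\cdot u',\qquad\text{with } x'=\gamma x-d_0,\quad u'=\gamma\pi_qu-\kappa .
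\]
Applying \eqref{eq:centres} to $y_{-\ell},y_0,y_\ell$ shows that all the $q_\ell$ are equal to one vertex $q'$.

If $\ell\cdot w_q=0$, then $d_{-\ell},d_0,d_\ell$ is a progression in $mc_q+D_0$, so $\ell\cdot\kappa=0$ by (D3). Since $w_q\in\{-1,0,1\}^6$, these vectors $\ell$ span the orthogonal complement of $w_q$. Hence $\kappa\in\R w_q$.
\end{proof}

Suppose that $x\in W_*$. Then $(q_*,x,0)$ is mortal, and we apply Claim~\ref{cl:forward} repeatedly. The maximal rank of the tokens decreases, so we obtain a finite sequence $(q_k,x_k,u_k)$ which ends at the final vertex. Let $v_k$ consist of the first five coordinates of $\gamma^{-k}u_k$. It starts at $0$. At a move vertex of the original program it changes by a multiple of the prescribed direction, at all other vertices it does not change, and it passes every test. After deleting the added vertices and contracting the added loops, we have a successful run. Hence $\CM$ halts.

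\medskip
For the converse we construct mortal configurations backwards in time.

\begin{claim}\label{cl:back}
Let $q\to q'$, let $(q',x',u')$ be mortal, and let $e$ be an integer with $|e|\le m$. Put $x=(x'+mc_q+g(e))/\gamma$. Then $|x-c_q|<1$. If $|u|\le3$, $\gamma\pi_qu=u'+ew_q$, and the tokens of $(q,x,u)$ satisfy {\rm(L1)}, then $(q,x,u)$ is mortal.
\end{claim}

\begin{proof}
The number $x'$ is the value of the token of type $0$, so $x'\in(0,L)$ and $|x-c_q|\le(2L+\max g)/\gamma<1$. As $|\ell\cdot u|\le36$ for $\ell\in F$, the tokens of $(q,x,u)$ have their values in $J_q$. The digit \eqref{eq:digit} gives the token of type $p_q(\ell)$ a child of type $\ell$ with value
\[
\gamma(x+\ell\cdot\pi_qu)-mc_q-g(e)-(\ell\cdot w_q)e=x'+\ell\cdot u' .
\]
By (B2) there are no other children. So the tokens are legal and all their children are mortal.
\end{proof}

\begin{claim}\label{cl:move}
Let $q$ be a move vertex and $q\to q'$. If $(q',x',v+tw_q)$ is mortal, with $|v|\le1$ and $|t|<2$, then $(q,x,\gamma^{-k}v)$ is mortal for some real $x$ and some $k\ge1$.
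\end{claim}

\begin{proof}
By Lemma~\ref{le:open} the hypothesis is preserved under a small change of $t$. By Theorem~\ref{th:feng} we may therefore assume that $t=-\sum_{i=0}^{k-1}e_i\gamma^i$, with integers $|e_i|\le m$. Put $t_0=t$ and $t_{i+1}=(t_i+e_i)/\gamma$. Then $t_k=0$, and $|t_i|\le2$ by induction, since $(2+m)/\gamma\le2$. The vectors $v_i=\gamma^{-i}v+t_iw_q$ satisfy $|v_i|\le3$ and $\gamma v_{i+1}=v_i+e_iw_q$. Apply Claim~\ref{cl:back} once along the edge $q\to q'$, and then $k-1$ times along the loop at $q$.
\end{proof}

Suppose that $\CM$ halts. Take a successful run $(q_i,u_i)_{0\le i\le r}$ of the original program, scaled so that $|u_i|<1$ for all $i$. Write $\hat q=q^-$ for a test vertex and $\hat q=q$ otherwise. We show by descending induction on $i$ that $(\hat q_i,x,\theta u_i)$ is mortal for some real $x$ and some $0<\theta\le1$.

For $i=r$ take $x=c_{q_r}$ and $\theta=1$: the tokens are legal and have no children. Assume that $(\hat q_{i+1},x',\theta u_{i+1})$ is mortal, and put $q=q_i$ and $v=\theta u_i$.

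If $q$ is a move vertex, then $\theta u_{i+1}=v+tw_q$ with $|t|<2$, and Claim~\ref{cl:move} applies.

If $q$ is a test vertex, then $\theta u_{i+1}=v$, and the number $\eta=\ell_q\cdot v/(2\gamma)$ lies in $(0,1)$. Define $x$ as in Claim~\ref{cl:back} with $e=0$, and put
\[
t=c_q-x-\eta,\qquad u=v/\gamma+t\tau .
\]
Then $|t|<2$ and $\gamma\pi_qu=v$. The tokens of types $\tau$ and $\tau+\ell_q$ have the values $c_q-\eta$ and $c_q+\eta$, so (L1) holds and $(q,x,u)$ is mortal. Claim~\ref{cl:move}, applied to the edge $q^-\to q$ and the vector $v/\gamma$, completes the induction step.

For $i=0$ we obtain a mortal configuration $(q_0,x',0)$. Claim~\ref{cl:back}, applied to $q_*\to q_0$ with $e=0$ and $u=0$, gives an element of $W_*$.
\end{proof}

\section{Self-similar sets}\label{sec:ss}

\begin{theorem}\label{th:main}
From a two-counter machine $\CM$ one can compute a power $M$ of $3$ and a finite set $\Phi$ of maps $x\mapsto rx+t$, with
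\[
r\in\Bigl\{\frac1M,\ \frac1{2M^2},\ \frac2M\Bigr\}\qquad\text{and}\qquad t\in\Q,
\]
whose attractor $K$ is a Cantor set if $\CM$ halts, and contains $[0,1]$ if $\CM$ does not halt.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The maps}

Let $L$ be given by Theorem~\ref{th:sim}. Choose a power $\sigma$ of $1/3$ so small that $\varepsilon=2nL\sigma$ satisfies
\begin{equation}\label{eq:eps}
648\sqrt{\varepsilon}\le\frac1{48n}.
\end{equation}
In particular $\sigma<\varepsilon<1/12$. Put $H=3/\sigma$, which exceeds $L$, and let $\gamma_0$ be the corresponding integer. Choose a power $M$ of $3$ with $M\ge\max(81,2\gamma_0,2/\sigma)$, so that $\sigma M$ is an integer. The number $\gamma=M/2$ is not a Pisot number. Take the branching system given by Theorem~\ref{th:sim}, and rename its types $*,1,\dots,n-1$.

We place the types on the line by means of \emph{charts}. The root type has the two charts $y\mapsto\frac23+\sigma y$ and $y\mapsto\frac83+\sigma y$. A type $i\neq*$ has the single chart
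\[
\chi_i(y)=\tfrac53+\sigma(2iL+y).
\]
The \emph{window} of a chart $\chi$ is $\chi([0,L])$. Put
\[
E=[\tfrac23,\tfrac23+\varepsilon],\qquad P=[\tfrac19,\tfrac29],\qquad U=[0,1]\cup[2,3].
\]
The windows are pairwise disjoint and contained in $E+\{0,1,2\}$. Let $\Omega\subseteq[0,3]$ be the union of $U$ and the windows. Let $S$ be obtained from $\Omega$ by removing $P^\circ$, $P^\circ+2$, and the sets $\chi(G_i)$ for every type $i$ and every chart $\chi$ of that type.

The set $\Phi$ consists of the following maps.
\begin{description}
\item[Waiting maps.] All $f(z)=(z+d)/M$ with $d\in\Z$ and $f([0,3])\subseteq P\cup(P+2)$.
\item[Filling maps.] All $f(z)=(z+d)/(2M^2)$ with $d\in\Z$ and $f([0,3])\subseteq S$.
\item[Working maps.] For each rule $(i,d,j)$ and each chart $\chi$ of type $i$, the map
\[
f(z)=\chi\bigl((\chi_j^{-1}(z)+d)/\gamma\bigr).
\]
\end{description}

For $z\in[0,3]$ we have $|\chi_j^{-1}(z)|\le3/\sigma=H$. So for the working map above,
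\begin{equation}\label{eq:child}
z\in[0,3]\ \text{ and }\ f(z)=\chi(y)\quad\Longrightarrow\quad(j,\chi_j^{-1}(z))\text{ is a child of }(i,y).
\end{equation}
By (B1) the interval $f([0,3])$ lies in the window of $\chi$. By (B2) every real belongs to $f([0,3])$ for at most $n$ working maps $f$. Since every chart sends $0$ into $\sigma\Z$, the inverse of a working map has the form
\begin{equation}\label{eq:inverse}
f^{-1}(y)=\gamma y-t,\qquad t\in\tfrac\sigma2\Z .
\end{equation}
All maps of $\Phi$ send $[0,3]$ into $\Omega$, so $K\subseteq\Omega$. We put $\KZ=K+\Z$, which is a closed set.

\subsection{An interval or a gap}

\begin{lemma}\label{le:interval}
If $W_*=\emptyset$, then $[0,1]\subseteq K$.
\end{lemma}

\begin{proof}
An interval of length at least $4$ with integer endpoints is the union of the sets $U+d$, over the integers $d$ such that it contains $[0,3]+d$. Hence the images of $U$ under the waiting maps cover $P\cup(P+2)$. The set $S$ is a finite union of closed intervals, possibly reduced to points, with endpoints in $\frac\sigma M\Z$. As $\sigma M$ is an integer at least $2$, these endpoints belong to $\frac1{2M^2}\Z$, and two distinct ones differ by at least $\frac4{2M^2}$. Hence the images of $U$ under the filling maps cover the irrational points of $S$.

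Let $Y$ be the set of irrational points of $U\cup\bigcup_{i\ne*}\chi_i([0,L]\setminus W_i)$. We show that $Y\subseteq\Phi(Y)$. Since the maps have rational coefficients, the preceding paragraph handles the points of $Y$ in $P\cup(P+2)\cup S$. Any other point of $Y$ has the form $\chi(y)$, where $\chi$ is a chart of some type $i$ and $y\in G_i$. The token $(i,y)$ is not mortal: by hypothesis if $i=*$, and by definition of $Y$ otherwise. So it has a child $(j,y')$ which is not mortal, and $y'\in(0,L)$ by (B3). A working map sends $\chi_j(y')\in Y$ to $\chi(y)$.

Thus $Y\subseteq K$, and $K$ is closed.
\end{proof}

\begin{lemma}\label{le:gap}
If $W_*\ne\emptyset$, then $\KZ\ne\R$.
\end{lemma}

\begin{proof}
We show by induction on the rank that $\chi(y)\notin K$ whenever $(i,y)$ is mortal and $\chi$ is a chart of type $i$. Suppose that $\chi(y)=f(z)$ with $f\in\Phi$ and $z\in K$. Since $\chi(y)\in\chi(G_i)$, the map $f$ is a working map associated with $\chi$. By \eqref{eq:child}, $z=\chi_j(y')$ for a child $(j,y')$ of $(i,y)$, which contradicts the induction hypothesis.

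Now let $y\in W_*$ and $z=\frac23+\sigma y$. Neither $z$ nor $z+2$ is in $K$. The point $z+1$ lies in $(\frac53,\frac53+\sigma L)$, which is disjoint from $\Omega$. The other integer translates of $z$ are outside $[0,3]$.
\end{proof}

\subsection{From one gap to empty interior}\label{sec:spread}

The attractor has points in both $P$ and $P+2$, so it is not a singleton. Theorem~\ref{th:main} therefore follows from Theorem~\ref{th:sim}, the two lemmas above, and the next proposition.

\begin{proposition}\label{pr:spread}
If $\KZ\ne\R$, then $\KZ$ has empty interior.
\end{proposition}

We first introduce a measure. Let $B=\{M/9,\dots,2M/9-1\}$. Let $\nu_0$ be the law of $\sum_{i\ge1}b_iM^{-i}$, where the $b_i$ are independent and uniformly distributed in $B$, and let $\nu$ be the sum of all integer translates of $\nu_0$. This measure has no atoms. The point of the following standard estimate is that its constant does not depend on $M$.

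\begin{lemma}\label{le:decay}
If $y$ is in the support of $\nu$, $r>0$ and $0<\rho\le1$, then
\[
\nu([y-\rho r,y+\rho r])\le324\sqrt\rho\;\nu([y-r,y+r]).
\]
\end{lemma}

\begin{proof}
Define $\alpha$ by $M^\alpha=M/9$. Then $\alpha\ge1/2$, because $M\ge81$. Put $\omega(r)=r^\alpha$ for $r\le1$ and $\omega(r)=r$ for $r\ge1$. Since $\omega(\rho r)\le\sqrt\rho\,\omega(r)$, it suffices to prove that
\[
\omega(r)/9\le\nu([y-r,y+r])\le36\,\omega(r).
\]
For $r\ge1$ this holds because every interval of length $1$ has measure $1$. Otherwise write $r=sM^{-k}$ with $k\ge1$ and $1\le s<M$. Then $1\le s/s^\alpha\le9$. An interval of the grid $M^{-k}\Z$ has measure $0$ or $M^{-k\alpha}$, and those of positive measure come in blocks of $M/9$ consecutive ones. The interval $[y-r,y+r]$ meets at most $4s$ grid intervals. It contains at least $\min(\lfloor s\rfloor,M/9)\ge s/9$ grid intervals from the block of $y$. Both bounds follow.
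\end{proof}

Consequently every increasing affine function $\psi$ satisfies
\begin{equation}\label{eq:rare}
\nu(\psi^{-1}(E))\le\frac1{48n}\,\nu(\psi^{-1}(P')),\qquad\text{where } P'=[0,1]\setminus P^\circ .
\end{equation}
Indeed, we may assume that $\psi^{-1}(E)$ contains a point $y$ of the support. Let $4r$ be the length of $\psi^{-1}([0,1])$. Then $\psi^{-1}(E)\subseteq[y-4\varepsilon r,y+4\varepsilon r]$ and $[y-r,y+r]\subseteq\psi^{-1}([\frac5{12},1])\subseteq\psi^{-1}(P')$. Apply Lemma~\ref{le:decay} with $\rho=4\varepsilon$, and use \eqref{eq:eps}.

\begin{definition}
A \emph{frame} is a function of the form
\[
\varphi(\xi)=2^{-h}(M^a\xi-\mu),\qquad h,a\in\Z_{\ge0},\quad\mu\in\sigma\Z .
\]
Its \emph{height} is $h(\varphi)=h$ and its \emph{cell} is $C(\varphi)=\varphi^{-1}([0,1])$. A frame of height $0$ has no successor. If $h\ge1$, the \emph{successors} of $\varphi$ are the functions
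\[
\varphi'=f^{-1}\circ(\varphi+j)-k,\qquad\text{where } j,k\in\{0,1,2\},\ f\in\Phi,\ f([0,3])\subseteq[j,j+1].
\]
\end{definition}

Successors which are equal as functions are identified. We have
\[
C(\varphi')=\varphi^{-1}\bigl(f([k,k+1])-j\bigr)\subseteq C(\varphi).
\]
Each successor is a frame, and there are three kinds of steps.
\begin{itemize}
\item If $f$ is a waiting map, then $\varphi'$ is $M\varphi$ minus an integer. Its height is $h$, and $C(\varphi')\subseteq\varphi^{-1}(P)$.
\item If $f$ is a filling map, then $\varphi'$ is $2M^2\varphi$ minus an integer. Its height is $h-1$, and $C(\varphi')\subseteq\varphi^{-1}(P')$.
\item If $f$ is a working map, then by \eqref{eq:inverse} $\varphi'$ is $\frac M2\varphi$ minus an element of $\frac\sigma2\Z$. Its height is $h+1$, and $C(\varphi')\subseteq\varphi^{-1}(E)$.
\end{itemize}
After a waiting or a filling step the constant $\mu$ is an integer, because $\sigma M\in\Z$. Height $0$ is reached only by a filling step. Hence
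\begin{equation}\label{eq:terminal}
\text{every successor of height $0$ has the form } \xi\mapsto M^a\xi-\mu \text{ with } \mu\in\Z .
\end{equation}

\begin{lemma}\label{le:succ}
Let $\varphi$ be a frame of positive height, and let $\xi\in C(\varphi)$ be irrational with $\varphi(\xi)\in\KZ$. Then $\varphi$ has a successor $\varphi'$ such that $\xi\in C(\varphi')$ and $\varphi'(\xi)\in\KZ$.
\end{lemma}

\begin{proof}
There are $j\in\{0,1,2\}$, $f\in\Phi$ and $z\in K$ with $\varphi(\xi)+j=f(z)$. The interval $f([0,3])$ is contained in $\Omega$ and meets $(j,j+1)$, so it is contained in $[j,j+1]$. Since $z$ is irrational, $k=\lfloor z\rfloor$ belongs to $\{0,1,2\}$. The corresponding successor satisfies $\varphi'(\xi)=z-k$.
\end{proof}

Fix an integer $A\ge1$ and put $\varphi_0(\xi)=2^{-A}\xi$. A \emph{chain} is a finite or infinite sequence $\varphi_0,\varphi_1,\dots$ in which each term after the first is a successor of the preceding one. A real \emph{follows} a chain if it belongs to all its cells.

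\begin{lemma}\label{le:finite}
For $\nu$-almost every $\xi$, all chains followed by $\xi$ are finite.
\end{lemma}

\begin{proof}
An infinite chain either has infinitely many nonwaiting steps, or ends with waiting steps only.

\medskip\noindent\underline{Infinitely many nonwaiting steps.}
Let $\varphi$ be a frame of height $h\ge1$. Let $\Psi$ be the set of frames obtained from $\varphi$ by zero or more waiting steps. The sets $\psi^{-1}(P')$, for $\psi\in\Psi$, lie in $C(\varphi)$, and no two have an irrational point in common. Indeed, if $\xi\in\psi^{-1}(P')$ is irrational and $\psi$ is obtained in $i$ steps, then $i$ is the least index with $M^i\varphi(\xi)\notin P+\Z$, and $\psi=M^i\varphi-\lfloor M^i\varphi(\xi)\rfloor$.

Fix $\psi\in\Psi$. Its filling successors differ from one another by integers, so their cells have disjoint interiors, and their measures add up to at most $\nu(\psi^{-1}(P'))$. For a working map $f$, the three corresponding cells tile $\psi^{-1}(f([0,3])-j)$, and a real lies in at most $3n$ of the intervals $f([0,3])-j$. By \eqref{eq:rare}, the measures of the cells of the working successors add up to at most
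\[
3n\,\nu(\psi^{-1}(E))\le\tfrac1{16}\,\nu(\psi^{-1}(P')).
\]
Let $O(\varphi)$ be the set of filling or working successors of elements of $\Psi$. Summing over $\Psi$ gives
\begin{equation}\label{eq:contract}
\sum_{\varphi'\in O(\varphi)}4^{h(\varphi')}\nu(C(\varphi'))
\le\Bigl(4^{h-1}+\frac{4^{h+1}}{16}\Bigr)\nu(C(\varphi))
=\frac12\,4^{h}\,\nu(C(\varphi)).
\end{equation}
Put $O(\varphi)=\emptyset$ for frames of height $0$. Let $\Gamma_0=\{\varphi_0\}$ and $\Gamma_{r+1}=\bigcup_{\varphi\in\Gamma_r}O(\varphi)$. By \eqref{eq:contract}, the union of the cells of $\Gamma_r$ has measure at most $2^{-r}4^A\nu(C(\varphi_0))$. A real which follows a chain with infinitely many nonwaiting steps lies in this union for every $r$. So these reals form a null set.

\medskip\noindent\underline{Waiting steps only, from some point on.}
Almost every $\xi$ is irrational, has all its fractional base-$M$ digits $b_1,b_2,\dots$ in $B$, and has every finite word over $B$ infinitely often among these digits. Suppose that such a $\xi$ follows an infinite chain which ends with waiting steps, at height $h\ge1$. For all large $a$ the chain contains a frame $2^{-h}(M^a\xi-\mu_a)$ whose value at $\xi$ is in $P$. Here $\mu_a\in\Z$ and $\mu_{a+1}\equiv M\mu_a\pmod{2^h}$. The integers $r_a=\lfloor M^a\xi\rfloor-\mu_a$ then satisfy
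\begin{equation}\label{eq:residue}
0\le r_a<2^{h-1},\qquad r_{a+1}\equiv Mr_a+b_{a+1}\pmod{2^h}.
\end{equation}
As $M$ is odd, the maps $r\mapsto Mr+b$ with $b\in B$ are permutations of $\Z/2^h\Z$, so the semigroup they generate is a group. It contains $r\mapsto r+1$, because $B$ contains two consecutive integers. Thus every residue is sent to $2^{h-1}$ by some word over $B$. Treating the $2^h$ initial residues one after the other, we obtain a single word along which every initial residue visits $2^{h-1}$. This word occurs infinitely often among the digits of $\xi$, which contradicts \eqref{eq:residue}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:spread}]
Only the waiting maps have an image $f([0,3])$ which meets $P^\circ+\Z$. Therefore
\begin{equation}\label{eq:wait}
y\in\KZ\cap(P^\circ+\Z)\quad\Longrightarrow\quad My\in\KZ .
\end{equation}
Since $\KZ$ is closed, periodic and different from $\R$, there is an irrational $z\in(0,1)\setminus\KZ$.

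Let $\xi\in(0,2^A)$ be an irrational number whose fractional digits are all in $B$, and which follows no infinite chain. We show that $2^{-A}\xi$ is not interior to $\KZ$.

Every frame has finitely many successors, so by K\"onig's lemma $\xi$ follows only finitely many chains. Let $a_0$ bound the exponent $a$ in all their frames. Consider the successors of these frames whose cells do not contain $\xi$. These are finitely many closed intervals, so some neighbourhood $V\subseteq(0,2^A)$ of $\xi$ avoids them. By induction on the length, every chain followed by a point of $V$ is followed by $\xi$.

For $N\ge a_0$ large enough, the irrational number
\[
\xi'=M^{-N}\bigl(\lfloor M^N\xi\rfloor+z\bigr)
\]
belongs to $V$. It has the same first $N$ fractional digits as $\xi$, so $M^a\xi'\in P^\circ+\Z$ for $0\le a<N$. Since $M^N\xi'\notin\KZ$, implication \eqref{eq:wait} gives
\begin{equation}\label{eq:outside}
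M^a\xi'\notin\KZ\qquad(0\le a\le N).
\end{equation}
Suppose that $\varphi_0(\xi')\in\KZ$. By Lemma~\ref{le:succ} we can extend a chain followed by $\xi'$, keeping the value at $\xi'$ in $\KZ$, as long as the height is positive. This chain is also followed by $\xi$, so it reaches a frame of height $0$ with exponent $a\le a_0$. By \eqref{eq:terminal} we get $M^a\xi'\in\KZ$, which contradicts \eqref{eq:outside}. Hence $2^{-A}\xi'\notin\KZ$. As $N$ grows, $\xi'$ tends to $\xi$, so $2^{-A}\xi$ is not interior to $\KZ$.

By Lemma~\ref{le:finite}, every interval $[j,j+1]\subseteq[0,2^A]$ contains such a $\xi$. Since $A$ is arbitrary, the points which are not interior to $\KZ$ are dense in $[0,1]$. By periodicity the interior of $\KZ$ is empty.
\end{proof}

\section{Application to decidability}\label{sec:appl}

\subsection{Interior and definability of self-similar sets}

\begin{theorem}\label{th:undec}
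Given finitely many maps $x\mapsto r_ix+t_i$ with $r_i,t_i\in\Q$ and $0<r_i<1$, each of the following properties of their attractor $K$ is undecidable:
\begin{enumerate}
\item $K$ has nonempty interior;
\item $K$ is totally disconnected;
\item $K$ contains $[0,1]$;
\item $K\cap[0,1]$ is \Ss-definable.
\end{enumerate}
For every $k\ge1$, nonempty interior is undecidable for the attractors of finite sets of rational contracting homotheties of $\R^k$.
\end{theorem}

\begin{proof}
Each property separates the two cases of Theorem~\ref{th:main}. For the fourth, note that $K\cap[0,1]$ contains the image of $K$ under a waiting map. When $\CM$ halts it is thus infinite and nowhere dense, hence not definable.

In dimension $k$, for each $f\in\Phi$ of ratio $r$ choose finitely many rational homotheties $f'$ of ratio $r$ such that the sets $f'([0,1]^{k-1})$ have union $[0,1]^{k-1}$. The maps $f\times f'$ are homotheties, and their attractor is $K\times[0,1]^{k-1}$.
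\end{proof}

\begin{remark}
The \Ss-definability of $K$ itself is semidecidable, since one can search for a nonempty finite union $Y$ of compact rational intervals with $\Phi(Y)=Y$. We do not know whether it is decidable. Our proof also does not settle positivity of the Lebesgue measure, or nonempty interior when all the ratios are equal.
\end{remark}

\subsection{Application to automata in a real base}

Fix a real $\beta>1$. For a B\"uchi automaton $\Aut$ over a finite alphabet of integers, recall that
\[
\Val_\beta(\Aut)=\Bigl\{\sum_{i\ge0}d_i\beta^{-i}\ \Bigm|\ \Aut\text{ accepts }d_0d_1d_2\cdots\Bigr\}.
\]
The alphabet is part of the input, and the accepted sequences need not be greedy expansions. For an integer base $k$ these sets are the bounded $k$-recognizable subsets of $\R$, since normalization is performed by a finite automaton \cite{Fro92}.

\begin{theorem}\label{th:pisot}
For every real $\beta>1$ the following are equivalent:
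\begin{enumerate}
\item $\beta$ is a Pisot number;
\item it is decidable, given $\Aut$, whether $\Val_\beta(\Aut)$ is \Ss-definable;
\item it is decidable, given $\Aut$, whether $\Val_\beta(\Aut)$ is an interval.
\end{enumerate}
If $\beta$ is not a Pisot number, both problems are undecidable even for automata all of whose states are accepting.
\end{theorem}

Call a set \emph{presented} if it is an attractor of a graph-directed system whose labels have the form $y\mapsto t+\beta^{-k}y$, with $k\ge1$ and $t\in\Z[\beta^{-1}]$. The numbers $t$ are given as polynomials. Presented sets are effectively closed under finite unions, translations by $\Z[\beta^{-1}]$, and multiplication by $-1$ and by $\beta^{-1}$. Moreover, if compact sets $X_i$ satisfy finitely many equations $X_i=Y_i\cup\bigcup f(X_j)$, with presented sets $Y_i$ and maps $f$ as above, then they are presented: give vertex $i$ copies of the edges leaving the vertex of $Y_i$.

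\begin{lemma}\label{le:presented}
From a presentation of a set $X$ one can compute an automaton $\Aut$, all of whose states are accepting, with $\Val_\beta(\Aut)=X$. Every interval $[a,b]$ with $a\le b$ in $\Z[\beta^{-1}]$ is presented, and effectively so if $\beta$ is computable.
\end{lemma}

\begin{proof}
By subdividing the edges we may assume that all labels have $k=1$. Then $X$ is the set of sums $\sum_{i\ge0}t_i\beta^{-i}$ along the paths. Write each $t$ as $\sum_{j=0}^{J}t^{(j)}\beta^{-j}$ with $t^{(j)}\in\Z$. The automaton follows a path, remembers its last $J$ edges, and reads the integer $\sum_{j\le\min(i,J)}t_{i-j}^{(j)}$ at step $i$.

The set $\{0\}$ is presented, which settles the case $a=b$. The maps $y\mapsto d+y/\beta$, for the integers $0\le d\le\lceil\beta\rceil$, have attractor $[0,T]$ with $T=\lceil\beta\rceil\beta/(\beta-1)\ge1$. If $a<b$, choose $k\ge0$ with $\beta^{-k}T\le(b-a)/2$. Then $[a,b]$ is the union of the sets $a+\beta^{-k}(j+[0,T])$ and $b-\beta^{-k}(j+[0,T])$, over the integers $0\le j\le\beta^k(b-a)/2$.

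For a fixed computable $\beta$, comparisons in $\Q(\beta)$ are effective. Equality is tested with the minimal polynomial if $\beta$ is algebraic, and formally otherwise. The sign of a nonzero element is found by approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pisot}]
We distinguish three cases.

\medskip\noindent\underline{$\beta$ is a Pisot number.}
We use the classical fact that, for every finite $D\subseteq\Z$, one can construct a B\"uchi automaton which accepts the sequences over $D$ of value $0$ \cite{Fro92,FP18}. Let $X=\Val_\beta(\Aut)$, and let $T$ be an integer greater than $\beta$ and than the absolute values of all letters. The values of the sequences over $\{-T,\dots,T\}$ form a compact interval $Z$, whose interior contains the closure of $X$. Equality of values is an $\omega$-regular relation on these sequences. So is the order, since $x\le y$ holds in $Z$ if and only if $y-x$ is the value of a sequence over $\{0,\dots,2T\}$.

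By the closure properties of B\"uchi automata, every relation definable in $\langle Z,<,X\rangle$ is effectively $\omega$-regular, and the theory of this structure is decidable. This gives (3). The boundary of $X$ is definable and compact, so it is finite if and only if it has no accumulation point, which is decidable. If it is finite, each of its points is definable. We can then compute an ultimately periodic representation of that point, express it as an element of $\Q(\beta)$, and test whether it is rational. This gives (2).

\medskip\noindent\underline{$\beta$ is computable and is not a Pisot number.}
The numbers $\beta^s$ and $\beta^{s+1}$ are never both Pisot. Otherwise $\beta$ would be an algebraic integer, and any conjugate $\beta'$ with $|\beta'|\ge1$ would satisfy $\beta'^s=\beta^s$ and $\beta'^{s+1}=\beta^{s+1}$, hence $\beta'=\beta$. Powers of Pisot numbers are Pisot. So if some $\beta^{s_0}$ is Pisot, then $\beta^s$ is not Pisot for any $s\equiv1\pmod{s_0}$. In all cases there is a fixed arithmetic progression of exponents $s$ for which $\beta^s$ is not Pisot.

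Given $\CM$, apply Theorem~\ref{th:sim} with $H=L$ and $\gamma=\beta^s\ge\gamma_0$, where $s$ lies in this progression. The sets $X_i=[-L,L]\setminus W_i$ are compact by Lemma~\ref{le:open}. By (B1) and the definition of mortality they satisfy
\[
X_i=\bigl([-L,L]\setminus G_i\bigr)\cup\bigcup_{\text{rules }(i,d,j)}\gamma^{-1}(d+X_j).
\]
By Lemma~\ref{le:presented} they are effectively presented. So is
\[
Y=[\gamma^{-1},1]\setminus(2\gamma^{-1}+\gamma^{-2}W_*),
\]
which is the union of $2\gamma^{-1}+\gamma^{-2}X_*$ and two closed intervals, because $\gamma>L+3$. Finally
\[
X=\{0\}\cup\bigcup_{k\ge0}\gamma^{-k}Y
\]
is compact and satisfies $X=Y\cup\gamma^{-1}X$, so it is effectively presented. If $\CM$ does not halt, then $X=[0,1]$. If $\CM$ halts, then $X$ contains every $\gamma^{-k}$ and misses a point between any two of them, so it has infinitely many connected components. Hence both problems are undecidable.

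\medskip\noindent\underline{$\beta$ is not computable.}
Fix an integer $c\ge1/(\beta-1)$ and a presentation of $[0,1]$. From integers $s,k\ge1$ we can compute a presentation of
\[
\Bigl\{\sum_{i\ge1}d_i\beta^{-si}\ \Bigm|\ d_i\in\{0,\dots,k\}\Bigr\}\ \cup\ \bigcup_{j=1}^{ck}\bigl(j+[0,1]\bigr).
\]
If $k+1\ge\beta^s$, the first set is the interval $[0,k/(\beta^s-1)]$, and the union is $[0,ck+1]$. If $k+1<\beta^s$, the first set is a Cantor set contained in $[0,1)$. An algorithm for either problem would therefore compute $\lceil\beta^s\rceil$ for every $s$. Since $\beta\le\lceil\beta^s\rceil^{1/s}\le2^{1/s}\beta$, it would compute $\beta$, a contradiction.
\end{proof}

\end{document}
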